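\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cH}{\mathcal{H}}

\title{Silent Regret Minimization\\with End-to-End Bandit Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multi-stage system a job is forwarded from agent to agent, and each agent sees only its own choice and the final loss. On a tree of depth $L$, the best established regret bound for $T$ adversarial rounds is $O(T^{L/(L+1)})$, and it requires the agents to pass probabilities to one another. We show that agents who exchange no messages can achieve regret $O(\log N\sqrt{NT\log T})$ on every tree with $N$ leaves, whatever its depth. This is optimal up to logarithmic factors, even among centralized algorithms. Each agent holds on to the last outcome of each action and updates so slowly that the holding time can replace the unknown importance weight. On general acyclic networks with $N$ routes, the same method gives regret $\sqrt{NT}$ up to factors polynomial in the depth, and we prove that this cannot be improved in the worst case. On a network with only $O(\log N)$ edges, an adaptive adversary forces regret $\Omega(\sqrt{NT})$ on every protocol without messages, once $T\ge N\operatorname{polylog}N$. A single bit per hop, sent back with the feedback, removes this exponential cost.
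\end{abstract}

\section{Introduction}

\emph{Adaptive routing with end-to-end feedback} \citep{AK04} is a basic problem in bandit learning. In each round a packet crosses a network whose delays are set by an adversary, and only its total delay is revealed. When one learner chooses the whole route, regret $\sqrt T$ is attainable with a polynomial dependence on the network \citep{AHR08}. For $m$ edges and $N$ routes, \citet{Maiti25} obtain $\tilde O(\sqrt{mT\log N})$ against adaptive adversaries.

Much less is known when each hop is chosen by a different agent. An agent learns only when it receives a job, so it naturally performs well on those rounds, whereas the benchmark route is evaluated on all rounds. Moreover, an agent that is rarely visited learns slowly, looks bad, and is then visited even less. \citet{Singla17} show that two levels of black-box learners can have linear regret, and obtain $O(T^{2/3})$ when the upper level can block the feedback of the lower one. For trees of depth $L$, \citet{Hou24} obtains $O(T^{L/(L+1)})$ by attaching to each job the probability with which it arrived, and proves a lower bound of $\Omega(T^{(L-1)/L})$ for a restricted class of policies. This leaves open whether the exponent must deteriorate with the depth. Square-root regret is known in hierarchies with stochastic losses \citep{Kao22}. For adversarial losses, \citet{Ostman23} state such a bound for independent Tsallis-INF learners in a related leader--follower model. Their proof treats the rounds in which a leader action maximizes the follower's regret as the rounds in which that action is played. We do not see how to justify this step, and we do not rely on it.

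In this paper we determine the minimax regret on every tree up to logarithmic factors. Our protocol is \emph{silent}: agents share a clock, but no messages and no randomness. Its regret is $O(\log N\sqrt{NT\log T})$ for $N$ leaves (Theorem~\ref{thm:tree}). The main obstacle is that an agent does not know the probability $p$ with which one of its edges is used, so it cannot form importance weights. We let it reuse the last outcome of the edge in every round until the edge is used again. If $p$ were constant, each outcome would be counted $1/p$ times on average. We show that when all agents are \emph{stable}, $p$ changes slowly enough for this to remain nearly true. The remaining error is paid for by a bonus for stale edges, whose size depends on the position of the edge in the tree.

One might hope that on a general network the number of routes can be replaced by the number of edges, as it can for a central learner. We show that it cannot. Silent protocols achieve $O(L^2\sqrt{NT\log N})$ on every network of depth $L$ (Theorem~\ref{thm:dag}), and there are networks with $O(\log N)$ edges on which this is tight up to powers of $\log N$ (Theorem~\ref{thm:lower}). To our knowledge this is the first exponential separation between centralized and hop-by-hop learning of shortest paths. The separation disappears if each agent may return one bit to its predecessor, in which case we obtain $O(L^2\sqrt{mT\log N})$ (Theorem~\ref{thm:bit}).

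Several ingredients come from earlier work. Waiting times estimate inverse probabilities in geometric resampling \citep{NB16}, where a learner simulates its own distribution. The last observed loss serves as a prediction, alongside importance weights, in \citet{WL18}. Our estimates have the bias of implicit exploration \citep{Kocak14}. Favoring rarely chosen options to offset the errors of the learners below them is the idea behind corralling \citep{Agarwal17}, dilated bonuses \citep{Luo21}, and the hierarchical bonuses of \citet{Kao22}. These methods use probabilities, counts or values that our agents do not have.

\textbf{Notation}. Superscripts denote rounds, and we omit them in statements about a single round. Sums over $t$ run from $1$ to $T$. Asymptotic notation hides only absolute constants.

\section{Multi-Stage Systems and End-to-End Feedback}

A \emph{network} is a finite directed acyclic graph, possibly with parallel edges, in which every node is reachable from a source $s$. An edge $e$ goes from $e^-$ to $e^+$, and $O(v)$ is the set of edges leaving $v$. Two different edges in $O(v)$ are \emph{siblings}. A node with $O(v)=\emptyset$ is \emph{terminal}, and a \emph{route} is a path from $s$ to a terminal. There are $m$ edges and $N\ge2$ routes, and the longest route has $L$ edges. Round $t$ proceeds as follows.
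\begin{itemize}
\item The adversary picks delays $\theta^t_e\ge0$ such that every route $P$ has loss $\ell^t(P)=\sum_{e\in P}\theta^t_e\in[0,1]$. It may randomize, and it knows the protocol and the routes and losses of earlier rounds.
\item A job starts at $s$. Each non-terminal node $v$ that it reaches forwards it along $e\in O(v)$ with probability $x^t_e$, using fresh randomness. Call the resulting route $P^t$.
\item Every node on $P^t$ observes $\ell^t(P^t)$.
\end{itemize}
A protocol is \emph{silent} if $(x_e^t)_{e\in O(v)}$ is a function of the network, $T$, $t$, and the earlier observations of $v$. These are the rounds in which $v$ was visited, its choices, and the losses in those rounds. Allowing private coins to persist between rounds adds no power, by the equivalence of mixed and behavioral strategies under perfect recall \citep{Kuhn53}. We measure performance by the pseudo-regret
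\[
R^T=\max_P R^T(P),\qquad R^T(P)=\E\sum_t\big(\ell^t(P^t)-\ell^t(P)\big).
\]
On a tree the leaf losses can be arbitrary, and we recover the model of \citet{Hou24} with its messages removed. Any protocol on a tree is then an $N$-armed bandit algorithm, so its worst-case regret is $\Omega(\sqrt{NT})$ for $T\ge N$ \citep{Auer02}.

\subsection{Example: A Chain of Forks}\label{sec:example}

For $k\ge1$, the network $G_k$ has nodes $a_1,\dots,a_{k+1}$, nodes $v_{i,0},v_{i,1}$ for $1\le i\le k$, and one terminal. The source is $a_1$.
\begin{itemize}
\item For $i\le k$, node $a_i$ has an edge to $v_{i,0}$ and an edge to $v_{i,1}$.
\item Node $v_{i,j}$ has a \emph{through} edge to $a_{i+1}$ and an \emph{exit} edge to the terminal.
\item Node $a_{k+1}$ has two parallel \emph{final} edges to the terminal, numbered $0$ and $1$.
\end{itemize}
Here $m=6k+2$, $L=2k+1$ and $N=2^{k+2}-2$. We use $G_k$ for the lower bound.

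\subsection{Notation when dealing with routes}

Let $n_v$ be the number of paths from $v$ to a terminal, and $h_v$ the length of the longest one. At a terminal, $n_v=1$ and $h_v=0$. We write $\E_t$ for expectation conditional on the earlier rounds and on $\theta^t$. Let $p_v^t$ and $p_e^t=p^t_{e^-}x^t_e$ be the corresponding probabilities that the job uses $v$ and $e$. The \emph{reward} of an edge is
\[
r^t_e=\E_t\big[1-\ell^t(P^t)\mid e\in P^t\big]\in[0,1].
\]
For any real function $g$ on edges, its \emph{advantage} at $e$ is
\[
\partial g(e)=g_e-\sum_{e'\in O(e^-)}x_{e'}g_{e'}.
\]

\section{Stable Learners with Held Observations}

All of our protocols store their observations in the following way.

\begin{definition}[Register]
A \emph{register} on edge $e$ with rate $\gamma\in(0,1]$ starts at $z^1=0$. If $e\in P^t$, node $e^-$ observes an input $y^t\in[0,1]$ and sets $z^{t+1}=y^t/(1+\gamma)$. Otherwise $z^{t+1}=z^t/(1+\gamma)$. The \emph{target} of the register is
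\[
\bar z^t=\frac{p_e^t}{p_e^t+\gamma}\,\E_t[y^t\mid e\in P^t].
\]
\end{definition}

The target is the long-run mean that the register would have if conditions stayed as they are in round $t$. It appears only in the analysis.

\begin{definition}[Holding protocol]\label{def:hold}
Fix $\beta\in(0,1/4]$, $\rho\in(0,1]$ and $H\ge1$. Let $D=L$; on a tree we also allow $D=\ln(1/\beta)$. Set
\[
\kappa=\frac{\rho\beta}{16},\qquad \eta=\frac{\kappa}{HD}.
\]
In a \emph{holding protocol}, each edge has a \emph{score} $g^t_e$. It is a sum of terms of the form $\alpha z^t$ or $\alpha(1-z^t)$, where $z$ is a register on $e$ with rate at least $\beta$, and the constants $\alpha\ge0$ sum to at most $H$. Every node, visited or not, runs exponential weights:
\[
x^1_e=\frac{n_{e^+}}{n_{e^-}},\qquad x_e^{t+1}\propto x_e^t\exp(\eta g_e^t).
\]
We write $\bar g^t_e$ for the score with every register replaced by its target.
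\end{definition}

Note that $g^t_e\in[0,H]$ and $D\ge1$, and that the first route is uniformly distributed. Between visits the registers decay geometrically, so a node can perform all skipped updates in closed form when its next job arrives. Throughout we use the functions
\[
\delta(p)=\frac{\beta}{p+\beta},\qquad \chi(p)=\frac{\beta p}{(p+\beta)^2}\le\min\Big\{\delta(p),\frac p\beta\Big\},
\]
and we abbreviate $\delta_e=\delta(p_e)$.

\subsection{Stability}

Call a positive sequence $(a^t)$ \emph{stable} if $a^t$ is determined before round $t$ and $|\ln a^{t+1}-\ln a^t|\le\kappa$ always. \citet{Farina19} show that the stability of local learners in a decision tree composes into stability of the reach probabilities, measured in the Euclidean norm. We need a multiplicative version.

\begin{lemma}\label{lem:stable}
In a holding protocol, $x_e$ and $p_e+\gamma$ are stable for every edge $e$ and every $\gamma\ge\beta$. So is $1-x_e$ if $e$ has a sibling, and so is $p_e$ if $D=L$.
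\end{lemma}
\begin{proof}
Interpolate between rounds by $x_e(\tau)\propto x^t_e\exp(\tau\eta g^t_e)$ for $\tau\in[0,1]$, and let a dot denote $d/d\tau$. Then $\dot x_e=\eta x_e\,\partial g(e)$, so
\[
|\dot x_e|\le\eta H x_e(1-x_e).
\]
This proves the claims for $x_e$ and $1-x_e$. Since $p_e$ is a sum of products of at most $L$ probabilities, $|\dot p_e|\le\eta HLp_e$. This settles the case $D=L$. On a tree $p_e$ is a single product, and $1-x\le\ln(1/x)$ gives
\[
|\dot p_e|\le\eta Hp_e\ln(1/p_e)\le\eta H(p_e+\beta)\ln(1/\beta).
\]
The last step is clear for $p_e\ge\beta$. For $p_e<\beta$ it holds because $p\ln(1/p)$ increases on $(0,1/4]$.
\end{proof}

\subsection{Prediction Bound}

In any one round a register can be far from its target, since the adversary may change the delays at will. The next lemma shows that the errors nearly cancel against any stable weights.

\begin{lemma}\label{lem:track}
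In a holding protocol, let $z$ be a register on $e$ with rate $\gamma\ge\beta$, and let $(a^t)$ be stable and bounded. Then
\[
\Big|\E\sum_t a^t(z^t-\bar z^t)\Big|\le\rho\,\E\sum_t a^t\chi(p^t_e)+\frac2\beta\,\E a^T.
\]
\end{lemma}
\begin{proof}
Write $p^t=p^t_e$. By the definition of a register, $(1+\gamma)\E_tz^{t+1}=(p^t+\gamma)\bar z^t+(1-p^t)z^t$. Rearranging,
\[
z^t-\bar z^t=(1+\gamma)\frac{z^t-\E_tz^{t+1}}{p^t+\gamma}.
\]
Let $u^t=a^t/(p^t+\gamma)$. Summation by parts and $z^1=0$ give
\begin{equation}\label{eq:abel}
\E\sum_t a^t(z^t-\bar z^t)=(1+\gamma)\,\E\Big[\sum_{t=2}^T(u^t-u^{t-1})z^t-u^Tz^{T+1}\Big].
\end{equation}
By Lemma~\ref{lem:stable}, the logarithms of $u^t$ and of $u^t/(p^t+\gamma)$ change by at most $3\kappa$ per round. As $\kappa\le1/64$, each of these two sequences differs from its previous value by at most $4\kappa$ times its current value. Put $Z=\E\sum_tu^tz^t$. The absolute value of \eqref{eq:abel} is then at most $8\kappa Z+(2/\beta)\E a^T$.

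To bound $Z$, apply the identity \eqref{eq:abel} with $u^t$ in place of $a^t$ and drop its last term, which is nonpositive:
\[
Z-\E\sum_tu^t\bar z^t\le8\kappa\,\E\sum_t\frac{u^tz^t}{p^t+\gamma}\le\frac{8\kappa}{\beta}Z\le\frac Z2.
\]
Since $u^t\bar z^t\le a^tp^t/(p^t+\gamma)^2\le a^t\chi(p^t)/\beta$, we get $Z\le(2/\beta)\E\sum_ta^t\chi(p^t)$. Finally, $16\kappa/\beta=\rho$.
\end{proof}

\section{Routing as Regret Decomposition}

We now reduce the analysis of a holding protocol to inequalities about a single round. The first lemma is the standard decomposition of regret into local terms. See \citet{Zinkevich07} for trees, and \citet{Maiti25} for a similar identity under end-to-end feedback.

\begin{lemma}\label{lem:decomp}
For every route $P$, $\ \E_t\ell^t(P^t)-\ell^t(P)=\sum_{e\in P}\partial r^t(e)$.
\end{lemma}
\begin{proof}
Let $V_v$ be the expected delay from $v$ onward. Given that the job reaches $v$, the delay before $v$ is independent of the choices from $v$ onward. Hence $\partial r(e)=V_{e^-}-\theta_e-V_{e^+}$, and the sum telescopes to $V_s-\ell^t(P)$.
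\end{proof}

The second lemma bounds the advantages of the targets. Its error term is
\[
\err(e)=(1-x_e)\chi(p_e)+\sum_{e'\text{ sibling of }e}x_{e'}\chi(p_{e'}).
\]
This term is small when $x_e$ is close to $1$, which will let us remove the dependence on depth.

\begin{lemma}\label{lem:master}
For every holding protocol and every route $P$,
\[
\E\sum_t\sum_{e\in P}\partial\bar g^t(e)\le\frac{\ln N}\eta+\eta H^2T\min\{L,N\}+\rho H\,\E\sum_t\sum_{e\in P}\err^t(e).
\]
\end{lemma}
\begin{proof}
Edges without siblings have zero advantage, so we ignore them. At most $\min\{L,N\}$ edges of $P$ remain. Using $\ln y\le y-1$, and $\exp(y)\le1+y+y^2$ for $|y|\le1$,
\[
\ln\frac{x^{t+1}_e}{x^t_e}=-\ln\sum_{e'\in O(e^-)}x^t_{e'}\exp\big(\eta(g^t_{e'}-g^t_e)\big)\ge\eta\,\partial g^t(e)-\eta^2H^2.
\]
Let $\pi^t=\prod_{e\in P}x^t_e$, so that $\pi^1=1/N$. Summing over rounds and edges,
\begin{equation}\label{eq:hedge}
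\sum_t\sum_{e\in P}\partial g^t(e)\le\frac{\ln N-\ln(1/\pi^{T+1})}\eta+\eta H^2T\min\{L,N\}.
\end{equation}
Next,
\[
\partial\bar g(e)-\partial g(e)=(1-x_e)(\bar g_e-g_e)-\sum_{e'\text{ sibling of }e}x_{e'}(\bar g_{e'}-g_{e'}).
\]
The weights $1-x_e$ and $x_{e'}$ are stable, so Lemma~\ref{lem:track} applies to each register in these scores. Its first term yields the error term in the statement. Its second terms add up to at most the expectation of
\[
\frac{4H}\beta\sum_{e\in P}(1-x_e^T)\le\frac{8H}\beta\sum_{e\in P}(1-x_e^{T+1})\le\frac{8H}{\beta}\ln\frac1{\pi^{T+1}}.
\]
Since $8H/\beta\le1/\eta$, this is absorbed by the negative term in \eqref{eq:hedge}.
\end{proof}

Our silent protocols use two registers per edge. The \emph{reward register} $\hat r_e$ has rate $\beta$ and input $1-\ell^t(P^t)$, so its target is $(1-\delta_e)r_e$. The \emph{freshness register} $f_e$ has rate $n_{e^+}\beta$ and input $1$; we will always have $N\beta\le1/2$. Define the \emph{staleness} of an edge and of a node by
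\[
\sigma_e=1-\bar f_e=\frac{n_{e^+}\beta}{p_e+n_{e^+}\beta},\qquad\sigma_v=\frac{n_v\beta}{p_v+n_v\beta}.
\]
For every edge $e$ and non-terminal node $v$,
\begin{equation}\label{eq:stale}
\sigma_e\ge\delta_e,\qquad\sigma_e\ge\sigma_{e^+},\qquad\sum_{e\in O(v)}x_e\sigma_e\le\sigma_v,\qquad\sigma_s\le N\beta.
\end{equation}
The second inequality uses $p_{e^+}\ge p_e$. The third is Jensen's inequality for the concave map $y\mapsto y/(1+y)$, because $\sum_{e\in O(v)}x_e\,n_{e^+}\beta/p_e=n_v\beta/p_v$. Thus the bonus that an edge receives can cover all the bonuses handed out directly below it.

\section{Silent Regret Minimization on Trees}

In this section the network is a tree. We identify each edge with its lower endpoint, so $n_v$ is the number of leaves below $v$. Let $\lambda=\log_2N\ge1$.

\subsection{Choice of Parameters}

We use the holding protocol with scores
\begin{equation}\label{eq:treescore}
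g_v=\hat r_v+\alpha_v(1-f_v),\qquad\alpha_v=2+\frac{\log_2n_v}\lambda\in[2,3],
\end{equation}
and with $H=4$, $D=\ln(1/\beta)$ and $\rho=1/(40\lambda)$. It is silent, and each node stores three numbers per child. The targets are
\[
\bar g_v=(1-\delta(p_v))r_v+\alpha_v\sigma_v.
\]
We define $\bar g_s$ by the same formula, with $p_s=1$, $\alpha_s=3$ and $r_s=1-\E_t\ell^t(P^t)$.

\subsection{Proof of Correctness}

As in the heavy path decomposition \citep{ST83}, call a child $c$ of $v$ \emph{heavy} if $n_c>n_v/2$, and \emph{light} otherwise. A node has at most one heavy child. Fix a round and a route $P$ with leaf $v^*$, and put
\[
S_v=\sum_{c\text{ light child of }v}x_c\,\delta(p_c),\qquad U=\delta(p_{v^*})+\frac1\lambda\sum_{v\text{ on }P}S_v.
\]
The next two lemmas show that the bonuses create a surplus of $U$, and that this surplus pays for the prediction errors.

\begin{lemma}\label{lem:surplus}
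$\displaystyle\sum_{e\in P}\partial\bar g(e)\ge\E_t\ell^t(P^t)-\ell^t(P)+U-3N\beta$.
\end{lemma}
\begin{proof}
Let $c$ range over the children of an internal node $v$. We have $\delta(p_c)\ge\delta(p_v)$, $r_c\ge0$ and $\sum_cx_cr_c=r_v$. Also $\alpha_c\le\alpha_v$, and $\alpha_c\le\alpha_v-1/\lambda$ if $c$ is light. By \eqref{eq:stale},
\[
\sum_cx_c\bar g_c\le(1-\delta(p_v))r_v+\alpha_v\sigma_v-\sum_cx_c(\alpha_v-\alpha_c)\sigma_c\le\bar g_v-\frac{S_v}\lambda.
\]
Hence $\partial\bar g(c)\ge\bar g_c-\bar g_v+S_v/\lambda$, which telescopes along $P$. At the leaf, $\alpha_{v^*}=2$ and $\sigma_{v^*}=\delta(p_{v^*})$, so $\bar g_{v^*}\ge1-\ell^t(P)+\delta(p_{v^*})$. At the root, $\bar g_s\le1-\E_t\ell^t(P^t)+3N\beta$.
\end{proof}

\begin{lemma}\label{lem:errors}
$\displaystyle\sum_{e\in P}\err(e)\le10\lambda U$.
\end{lemma}
\begin{proof}
Write $\delta^*=\delta(p_{v^*})$, and consider a step of $P$ from $v$ to its child $c$. The light siblings of $c$ contribute at most $S_v$ to $\err(c)$. There are three cases.
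\begin{itemize}
\item \emph{$c$ is heavy and $x_c\ge1/2$.} Every sibling $c'$ is light and has $p_{c'}\le p_c$. So $(1-x_c)\chi(p_c)\le\sum_{c'}x_{c'}\delta(p_{c'})=S_v$, and $\err(c)\le2S_v$.
\item \emph{$c$ is light.} Its own term is at most $\delta(p_c)\le\delta^*$. A heavy sibling $c'$ contributes at most $x_{c'}\delta(p_vx_{c'})\le\delta(p_v)\le\delta^*$. So $\err(c)\le S_v+2\delta^*$. There are at most $\lambda$ such steps.
\item \emph{$c$ is heavy and $x_c<1/2$.} Then $\err(c)\le S_v+\chi(p_c)$. From one such step to the next, $p_c$ drops by a factor of at least $2$, and it never falls below $p_{v^*}$. Since $\chi(p)\le\min\{\beta/p,p/\beta\}$, the terms $\chi(p_c)$ sum to at most $\min\{2\beta/p_{v^*},4\}\le8\delta^*$.
\end{itemize}
The total is at most $2\sum_{v\text{ on }P}S_v+(2\lambda+8)\delta^*\le10\lambda U$.
\end{proof}

Combining these two lemmas with Lemma~\ref{lem:master} gives our main result.

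\begin{theorem}\label{thm:tree}
On every tree with $N$ leaves and for every $T\ge3$, there is a silent protocol with
\[
R^T=O\big(\log N\sqrt{NT\log T}\big)
\]
against every adaptive adversary.
\end{theorem}
\begin{proof}
Let $\beta=\lambda\sqrt{\ln T/(NT)}$. If $N\beta>1/2$, the claim follows from $R^T\le T$. Otherwise $\beta\le1/4$ and $N\le T$, so $\ln(1/\beta)\le\ln T$. Run the protocol \eqref{eq:treescore}, for which $\eta=\beta/(2560\lambda\ln(1/\beta))$. Since $10\lambda\rho H=1$, the terms in $U$ cancel when we substitute Lemmas~\ref{lem:surplus} and~\ref{lem:errors} into Lemma~\ref{lem:master}. For every route $P$ this leaves
\[
R^T(P)\le\frac{\ln N}\eta+16\eta NT+3N\beta T\le\frac{2560\lambda^2\ln T}{\beta}+4N\beta T=2564\,\lambda\sqrt{NT\ln T}.\qedhere
\]
\end{proof}

\section{General Networks}

When routes can merge, we use a simpler accounting that loses powers of $L$. Consider a holding protocol with $D=L$, $\rho=1/H$ and scores $g_e=\hat r_e+Cb_e$, where $C$ is a constant and $b_e$ is a bonus built from registers. Let $\bar b_e$ be the bonus with the registers replaced by their targets. For a route $P$, put
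\[
A_v=\sum_{e\in O(v)}x_e\delta_e,\qquad W=\sum_{e\in P}(\delta_e+A_{e^-}).
\]
Then $\sum_{e\in P}\err(e)\le W$. Since $\bar g_e=r_e-\delta_er_e+C\bar b_e$, we also have $\sum_{e\in P}\partial\bar g(e)\ge\sum_{e\in P}(\partial r(e)+C\partial\bar b(e))-W$. As $\eta=\beta/(16H^2L)$, Lemmas~\ref{lem:decomp} and~\ref{lem:master} give
\begin{equation}\label{eq:general}
R^T(P)\le\frac{16H^2L\ln N}\beta+\beta T+\E\sum_t\Big(2W^t-C\sum_{e\in P}\partial\bar b^t(e)\Big).
\end{equation}

\subsection{An Upper Bound without Messages}

\begin{theorem}\label{thm:dag}
On every network there is a silent protocol with $R^T=O(L^2\sqrt{NT\log N})$ against every adaptive adversary.
\end{theorem}
\begin{proof}
Let $\beta=L\sqrt{\ln N/(NT)}$. We may assume $N\beta\le1/2$, as otherwise $R^T\le T$ suffices. Take $C=2$, $H=4L$ and $b_e=(2h_{e^+}+1)(1-f_e)$. By \eqref{eq:stale} and $h_{e^+}+1\le h_{e^-}$,
\[
\bar b_e\ge\delta_e+2h_{e^+}\sigma_{e^+},\qquad\sum_{e\in O(v)}x_e\bar b_e+A_v\le2h_v\sigma_v.
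\]
Hence $\partial\bar b(e)\ge\delta_e+A_{e^-}+2h_{e^+}\sigma_{e^+}-2h_{e^-}\sigma_{e^-}$. Summing along $P$ gives $\sum_{e\in P}\partial\bar b(e)\ge W-2LN\beta$. By \eqref{eq:general}, $R^T\le256L^3\ln N/\beta+5LN\beta T$, which is the claimed bound.
\end{proof}

\subsection{A Matching Lower Bound}

We now show that the number of routes cannot be replaced by the size of the network. In $G_k$, one node of each fork will be a \emph{decoy} whose through edge is slightly bad. If a decoy often uses that edge, the route that exits there beats the protocol. If the decoys rarely do, a job reaches the end only by avoiding nearly all of them. The adversary makes the two nodes of each fork look identical from upstream, so this has probability $O(2^{-k})$.

\begin{theorem}\label{thm:lower}
For all $k,T\ge1$ and every silent protocol on $G_k$, there is an adaptive adversary for which
\[
R^T\ge\frac1{512}\min\Big\{\frac T{k^3},\sqrt{NT}\Big\},\qquad N=2^{k+2}-2.
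\]
This holds even if, after each round, every node is told the loss and the choices made by all nodes from which it is reachable.
\end{theorem}

Fix a protocol, and let
\[
\Delta=\frac1{8k},\qquad\varepsilon=\frac1{48}\min\Big\{1,\sqrt{2^k/T}\Big\}.
\]
The adversary is indexed by $\xi\in\{0,1\}^k$ and $\omega\in\{0,1,\varnothing\}$. We call $v_{i,\xi_i}$ the \emph{true} node of fork $i$, and $v_{i,1-\xi_i}$ its decoy. In round $t$, let $c^t_i$ be the probability that decoy $i$ would use its through edge. Let $y^t_j$ be the probability that $a_{k+1}$ would use final edge $j$. The adversary can compute these from the past. The round is \emph{calm} if $c^t_i\le1/k$ for all $i$. The mean delays are as follows.
\begin{itemize}
\item At decoy $i$, the through edge has mean $\Delta(1-c_i^t)$ and the exit edge has mean $1/2-\Delta c_i^t$.
\item The exit edge of a true node has mean $1/2$.
\item If the round is calm and $\omega\ne\varnothing$, final edge $j$ has mean $1/2+\varepsilon(y^t_\omega-\mathbf 1\{j=\omega\})$. Otherwise both final edges have mean $1/2$.
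\item All other edges have delay $0$.
\end{itemize}
To realize these means, the adversary draws a fresh uniform $X\in[0,1]$. An edge into the terminal with mean $\mu\in[3/8,5/8]$ gets delay $\mathbf 1\{X\le\mu\}$. The through edge of decoy $i$ gets delay $\mathbf 1\{X\in J_i\}$, where the $J_i$ are disjoint subintervals of $(7/8,1]$ of lengths $\Delta(1-c^t_i)$. Every route uses exactly one edge into the terminal. Its loss therefore lies in $\{0,1\}$, and has mean in $[3/8,3/4]$.

Given the past, the expected delay from any non-terminal node onward is exactly $1/2$. This is immediate at $a_{k+1}$ and follows elsewhere by backward induction, since at a decoy
\begin{equation}\label{eq:half}
c\big(\Delta(1-c)+\tfrac12\big)+(1-c)\big(\tfrac12-\Delta c\big)=\tfrac12.
\end{equation}
Let $Q_\omega$ be the joint law of $\xi$ and of all routes and losses, when $\xi$ is uniform.

\begin{lemma}\label{lem:reach}
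Under $Q_\varnothing$, the probability that round $t$ is calm and its job reaches $a_{k+1}$ is at most $3\cdot2^{-k}$.
\end{lemma}
\begin{proof}
Let $u_i$ be the probability with which $a_i$ would choose the true node in round $t$. Given $\xi$ and the past, the probability of the event is at most $\prod_{i=1}^k(u_i+(1-u_i)/k)$.

Let $\cH_i$ record, for each round before $t$, the loss and the route truncated just after the choice of $a_i$. A route that exits earlier is kept whole. This record determines all observations of $a_1,\dots,a_i$ and of the nodes $v_{j,0},v_{j,1}$ with $j<i$, including the extra observations allowed in the theorem.

We claim that the law of $\cH_i$ given $\xi$ depends only on $\xi_{<i}=(\xi_1,\dots,\xi_{i-1})$. Consider any one round, and condition on $\xi$ and the entire past. The law of the truncated route is determined by the record so far. Given the truncated route, the loss is a Bernoulli variable. By \eqref{eq:half}, its mean is the sum of the means of the recorded edges, plus $1/2$ if the job has not yet reached the terminal. These means are functions of $\xi_{<i}$ and the record so far. The claim follows by induction over the rounds.

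Consequently $\xi_i$ is uniform and independent of the pair $(\xi_{<i},\cH_i)$. This pair determines $u_1,\dots,u_{i-1}$ and the distribution used by $a_i$, so the conditional mean of $u_i$ given the pair is $1/2$. Integrating out the factors in the order $i=k,\dots,1$, we find that the product has expectation $2^{-k}(1+1/k)^k\le3\cdot2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The expected loss of the protocol is $1/2$ in every round. It suffices to bound the regret on average over $\xi$, against a route that may depend on $\xi$. Let $K$ be the number of calm rounds.

Suppose first that $\E_{Q_\varnothing}K<T/2$. Then $\E_{Q_\varnothing}\sum_t\sum_ic^t_i\ge T/(2k)$, so some $i$ has $\E_{Q_\varnothing}\sum_tc_i^t\ge T/(2k^2)$. The route that follows true nodes up to $a_i$ and then exits through decoy $i$ has mean loss $1/2-\Delta c^t_i$. The regret against it is at least $T/(16k^3)$.

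Suppose now that $\E_{Q_\varnothing}K\ge T/2$. For $\omega\in\{0,1\}$ let $Y_\omega=\sum_{t\text{ calm}}(1-y^t_\omega)\in[0,T]$. Since $Y_0+Y_1=K$, some $\omega$ has $\E_{Q_\varnothing}Y_\omega\ge T/4$. Given $\xi$ and the past, the route has the same law under $Q_\varnothing$ and $Q_\omega$. Given also the route, the two laws of the loss differ only on the event of Lemma~\ref{lem:reach}. There they are Bernoulli laws with means in $[3/8,3/4]$ that differ by at most $\varepsilon$, so their relative entropy is at most $\varepsilon^2/(3/16)\le6\varepsilon^2$. By the chain rule,
\[
\mathrm{KL}(Q_\varnothing\,\|\,Q_\omega)\le18\,\varepsilon^22^{-k}T\le\frac1{128}.
\]
By Pinsker's inequality the total variation distance is at most $1/16$, so $\E_{Q_\omega}Y_\omega\ge3T/16$. Under $Q_\omega$, the regret against the route that follows all true nodes and then final edge $\omega$ is
\[
\varepsilon\,\E_{Q_\omega}Y_\omega\ge\frac1{256}\min\big\{T,\sqrt{2^kT}\big\}.
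\]
The theorem follows from $2^k\ge N/4$.
\end{proof}

On $G_k$ both $L$ and $\log N$ are $O(k)$. Theorems~\ref{thm:dag} and~\ref{thm:lower} therefore show that the minimax regret of silent protocols on $G_k$ is $\min\{T,\sqrt{2^kT}\}$, up to factors polynomial in $k$. In particular, no silent protocol has regret $\operatorname{poly}(m)\,T^{1-c}$ on all networks, for any constant $c>0$.

\subsection{One Bit of Feedback Suffices}

The lower bound rests on the inability of a node to tell its predecessor that something downstream needs exploring. In a \emph{one-bit protocol}, each visited node may send one bit to the node from which it received the job, together with the loss.

\begin{theorem}\label{thm:bit}
On every network there is a one-bit protocol with $R^T=O(L^2\sqrt{mT\log N})$ against every adaptive adversary.
\end{theorem}

The bit is a random sample of the sender's current bonus, and the receiver holds it in a third register. The proof is in the appendix.

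\section{Conclusions}

We showed that on trees, agents who see only their own choices and the final loss can match the regret of a central learner up to logarithmic factors, without exchanging messages. On general networks, the worst-case regret of silent protocols is governed by the number of routes rather than the number of edges. One bit per hop restores a polynomial dependence on the size of the network.

Some questions remain. Our upper bounds concern pseudo-regret, and we have not proved high-probability versions or removed the logarithmic factors. The lower bound uses an adaptive adversary and one family of networks. It does not determine the minimax regret against oblivious adversaries, or on each individual network that is not a tree.

\appendix
\section{Regret of the One-Bit Protocol}

We prove Theorem~\ref{thm:bit}. Let $\beta=L\sqrt{\ln N/(mT)}$. We may assume $\beta\le1/4$, as otherwise $R^T\le T$ suffices.

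\textbf{The protocol}. Each edge has three registers, all of rate $\beta$. The register $\hat r_e$ is as before, $f_e$ has input $1$, and $q_e$ has input $1-B$, where $B$ is the bit received from $e^+$. If $e^+$ is terminal, take $B=0$. Define
\[
b_e=(1-f_e)+2h_{e^+}(1-q_e),\qquad M_v=\sum_{e\in O(v)}x_e(b_e+1-f_e)\in[0,2h_v],
\]
so that $M_v=0$ at terminals. When a non-terminal node $v\ne s$ is visited in round $t$, it sends a fresh Bernoulli bit with mean $M^t_v/(2h_v)$. Note that $M_v^t$ is determined before round $t$. The scores are $g_e=\hat r_e+3b_e$, so \eqref{eq:general} applies with $C=3$, $H=6L$ and $\rho=1/(6L)$.

\textbf{A single round}. Replacing registers by targets gives $\bar b_e=\delta_e+M_{e^+}+\delta_e(2h_{e^+}-M_{e^+})$. Hence
\begin{equation}\label{eq:bbar}
M_{e^+}+\delta_e\le\bar b_e\le M_{e^+}+(2L-1)\delta_e.
\end{equation}
Let $\bar M_v=\sum_{e\in O(v)}x_e(\bar b_e+\delta_e)$. This is $M_v$ with the registers on $O(v)$ replaced by their targets. By the lower bound in \eqref{eq:bbar}, $\partial\bar b(e)\ge\delta_e+A_{e^-}+M_{e^+}-\bar M_{e^-}$, so
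\[
\sum_{e\in P}\partial\bar b(e)\ge W-\sum_{v\text{ on }P}(\bar M_v-M_v)-M_s.
\]
By the upper bound in \eqref{eq:bbar}, conservation of flow, and $p_e\delta_e\le\beta$,
\[
\sum_vp_v\bar M_v\le\sum_ep_e(M_{e^+}+2L\delta_e)\le\sum_vp_vM_v-M_s+2Lm\beta.
\]
Combining the last two displays,
\begin{equation}\label{eq:bitround}
\sum_{e\in P}\partial\bar b(e)\ge W-\sum_{v\text{ on }P}(\bar M_v-M_v)-\sum_vp_v(M_v-\bar M_v)-2Lm\beta.
\end{equation}

\textbf{Summing over rounds}. The coefficients of the registers in $b_e+1-f_e$ have absolute values that sum to at most $2L$. Apply Lemma~\ref{lem:track} with the stable weights $x_e$, and then with the stable weights $p_e$. Using $\chi\le\delta$, $p\chi(p)\le\beta$ and $\sum_ep_e\le L$, we obtain
\begin{align*}
\E\sum_t\sum_{v\text{ on }P}(\bar M^t_v-M^t_v)&\le2L\Big(\rho\,\E\sum_tW^t+\frac{2L}\beta\Big),\\
\E\sum_t\sum_vp^t_v(M^t_v-\bar M^t_v)&\le2L\Big(\rho m\beta T+\frac{2L}\beta\Big).
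\end{align*}
Since $2L\rho=1/3$, inequality \eqref{eq:bitround} gives
\[
3\,\E\sum_t\sum_{e\in P}\partial\bar b^t(e)\ge2\,\E\sum_tW^t-12Lm\beta T-\frac{24L^2}\beta.
\]
Substituting into \eqref{eq:general},
\[
R^T\le\frac{576L^3\ln N+24L^2}\beta+13Lm\beta T=O\big(L^2\sqrt{mT\log N}\big),
\]
which proves the theorem.

\end{document}
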